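\documentclass[11pt]{amsart}

\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\kk{\Bbbk}
\def\A{\mathcal{A}}
\def\PP{\mathcal{P}}
\def\F{\mathcal{F}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\N{\mathcal{N}}
\def\cyc{^{\operatorname{cyc}}}
\def\comm{^{\operatorname{comm}}}
\def\st{^{\operatorname{st}}}
\def\wt{\operatorname{wt}}
\def\ad{\operatorname{ad}}
\def\diag{\operatorname{diag}}

\begin{document}

\title[Invariance of the Legendrian $L_\infty$ structure]{Invariance and functoriality of the $L_\infty$ structure on Legendrian contact homology}
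\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ng equipped the commutative Chekanov--Eliashberg algebra of a Legendrian link in $\R^3$ with an $L_\infty$ structure, and conjectured that it is an isotopy invariant and that it is functorial under exact Lagrangian cobordism. We lift his structure to a homotopy double quasi-Poisson structure on the noncommutative algebra and show that the lift is invariant. This proves the first conjecture. We give a counterexample to the second, and show that it becomes true for oriented decomposable cobordisms once the homology of the cobordism, with its intersection pairing, is included in the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

The Chekanov--Eliashberg differential graded algebra (DGA) of a Legendrian link $\Lambda$ in $(\R^3,\ker(dz-y\,dx))$ counts holomorphic disks with one positive puncture \cite{Che,ENS}. In \cite{Ng2}, Ng used disks with several positive punctures, together with a correction from string topology, to extend the differential on the commutative quotient $\A\comm$ of this DGA to a sequence of operations $\ell_1=\partial,\ell_2,\ell_3,\ldots$. They make $\A\comm$ a \emph{homotopy Poisson algebra}: an $L_\infty$ algebra whose operations are derivations in each argument. Ng proved that this structure is invariant under Legendrian isotopy up through $\ell_2$. He conjectured that the whole structure is invariant \cite[Conjecture~1.3]{Ng2}, and that cobordism maps extend to $L_\infty$ morphisms \cite[Conjecture~1.6]{Ng2}.

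In this paper we settle both conjectures. We also remove the need to pass to the commutative quotient. Throughout, $\kk$ is a field of characteristic $0$, and links are oriented, carry a Maslov potential, and are \emph{pointed}, meaning that each component has at least one base point.

Let $\A$ be the noncommutative Chekanov--Eliashberg algebra of $\Lambda$, viewed as a path algebra with one vertex for each arc between base points. Give each generator $x$, including each base point variable, a dual variable $\bar x$. A \emph{homotopy double quasi-Poisson structure} on $\A$ is a series $H$ of cyclic words of degree $-2$, each containing a dual variable, such that
\begin{equation}\label{eq:master}
\{H,H\}=\frac16\sum_i E_i^3 .
\end{equation}
Here $E_i$ is the component of $\sum_x(\bar xx-x\bar x)$ at the vertex $i$. When $H$ is quadratic in the dual variables, this is Van den Bergh's equation for a double quasi-Poisson bracket \cite{VdB}.

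\begin{theorem}[see Theorem~\ref{thm:structure} and Propositions~\ref{prop:derived} and~\ref{prop:compare}]\label{intro:structure}
The noncommutative Chekanov--Eliashberg DGA of a pointed Legendrian link carries a combinatorially defined homotopy double quasi-Poisson structure $H$. On $\A\comm$ it induces Ng's homotopy Poisson structure, and on the space $\A\cyc$ of composable cyclic words it induces an $L_\infty$ structure.
\end{theorem}

For knots with one base point, the structure on $\A\cyc$ is the one in \cite[\S3.5]{Ng2}. For links, its existence was suggested there but not proved. Our main result is the analogue for $H$ of Chekanov's invariance theorem.

\begin{theorem}[see Theorem~\ref{thm:invariance}]\label{intro:invariance}
Up to canonical transformation and stabilization, $H$ is invariant under Legendrian isotopy.
\end{theorem}

\begin{corollary}[see Corollary~\ref{cor:invariance}]\label{intro:conjecture}
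Ng's invariance conjecture holds. If two pointed links are Legendrian isotopic, then there are $L_\infty$ equivalences in both directions between their homotopy Poisson algebras $(\A\comm,\{\ell_k\})$, compatible with multiplication to all orders. Their $L_\infty$ algebras $\A\cyc$ are equivalent as well.
\end{corollary}

The functoriality conjecture asserts that for any exact Lagrangian cobordism from $\Lambda^-$ to $\Lambda^+$, the DGA map $\A\comm(\Lambda^+)\to\A\comm(\Lambda^-)$ is the first term of an $L_\infty$ morphism. This is false.

\begin{theorem}[see Proposition~\ref{prop:counter}]\label{intro:counter}
Let $\Lambda^-$ be the standard unknot and $\Lambda^+$ the standard right-handed trefoil, each with one base point. There is an exact Lagrangian cobordism from $\Lambda^-$ to $\Lambda^+$, but no unital DGA map $\A\comm(\Lambda^+)\to\A\comm(\Lambda^-)$ extends to an $L_\infty$ morphism.
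\end{theorem}

What is missing from the target is the intersection form of the cobordism.

\begin{theorem}[see Theorem~\ref{thm:cobordism}]\label{intro:cobordism}
Let $L$ be an oriented decomposable exact Lagrangian cobordism from $\Lambda^-$ to $\Lambda^+$, and let $B$ be the set of base points of $\Lambda^+$. The commutative DGA of $\Lambda^-$ with coefficients in $\kk[H_1(L,B)]$ is a homotopy Poisson algebra, in which the bracket of two coefficients is given by the intersection pairing of $L$. The combinatorial cobordism map from $\A\comm(\Lambda^+)$ to this algebra extends to an $L_\infty$ morphism compatible with multiplication.
\end{theorem}

In particular, a decomposable filling $L$ of a knot with one base point gives a Poisson map from commutative Legendrian contact homology to $\kk[H_1(L)]$. We do not prove Theorem~\ref{intro:cobordism} for cobordisms that are not decomposable, and we leave that case open.

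\subsection{Motivation and related work}

Ng's Hamiltonian $h$, which counts disks, satisfies $\frac12\{h,h\}=\delta h$, where $\delta$ is the string coproduct. Our starting point is that $\delta$ becomes a Hamiltonian vector field once the base points are given dual variables. There is an explicit quadratic element $\pi$ with $\{\pi,\cdot\}=-\delta$ on closed strings, and we set $H=h+\pi$. The element $\pi$ is not new. It is the fusion term that appears in the work of Fock--Rosly \cite{FR} and Van den Bergh \cite{VdB} (see also \cite{MT}), here for the surface obtained from $\Lambda\times[0,1]$ by attaching a band for each Reeb chord.

With the whole structure packaged in one element, invariance under each elementary move becomes a change of variables. The essential case is the Reidemeister II move. There we show that the Hamiltonian of the smaller diagram is a critical value of the Hamiltonian of the larger one, and then apply a formal Morse lemma. That lemma is in the spirit of the splitting theorems of \cite{Kaj,DWZ}. The underlying pinching of disks is Chekanov's \cite{Che}, and was carried out for two positive punctures in \cite{Ng2}. Our changes of variables for the base point and Reidemeister III moves extend the ones in \cite{Ng1,Ng2}. To pass from $H$ to $L_\infty$ operations we use Voronov's derived brackets \cite{Vor}, in the enveloping algebra form of Bordemann \cite{Bor}; compare \cite{CS}.

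The closest earlier invariance results are those of \cite{Ng2} and of \cite{Ng1}. The latter concerns a curved DGA for knots, under a restricted class of isotopies. Other extensions of \cite{Ng1} appear in \cite{Duk,Wlo}, and related Calabi--Yau and Poisson structures in \cite{MS,ST}. A homotopy version of double Poisson brackets is due to Schedler \cite{Sch}. Asplund \cite{Asp} conjectured that Chekanov--Eliashberg algebras have pre-Calabi--Yau structures, of which Ng's structure should be a shadow. Theorem~\ref{intro:structure} gives a lift of this kind in quasi-Poisson form. We do not convert it into a pre-Calabi--Yau structure; for strict brackets, such a conversion is given in \cite{FH}.

\subsection{Outline of paper}

Section~\ref{sec:sft} sets up the algebra and recalls what we need from \cite{Ng1,Ng2}. We construct $H$ and the $L_\infty$ operations in Section~\ref{sec:structure}, prove invariance in Section~\ref{sec:invariance}, and treat cobordisms in Section~\ref{sec:cobordism}.

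\section{Rational Symplectic Field Theory and quivers}\label{sec:sft}

\subsection{Path algebras and the SFT bracket}

An \emph{ordered quiver} is a finite quiver with $\Z$-graded arrows, together with a linear order on the half-edges (heads and tails of arrows) at each vertex. Some arrows of even degree are designated as invertible. Let $\A$ be the path algebra over $\kk$ with these arrows inverted. We compose paths from left to right.

For each arrow $x$, add an arrow $\bar x$ of degree $-1-|x|$. We call the $x$, $\bar x$ and $x^{-1}$ \emph{letters}. The letter $x$ starts at the half-edge $\operatorname{tail}(x)$ and ends at $\operatorname{head}(x)$, while $\bar x$ and $x^{-1}$ start at $\operatorname{head}(x)$ and end at $\operatorname{tail}(x)$. Let $\PP$ be the path algebra on all the letters, completed with respect to the filtration $\F^k$ by the number of barred letters. Let $\Pi:\PP\to\PP/\F^1=\A$ be the projection.

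We write $\PP\cyc$ and $\A\cyc$ for the spaces of closed paths modulo rotation, with Koszul signs. We write $\PP\comm$ and $\A\comm$ for the graded commutative algebras on the same letters, with all idempotents set to $1$. Note that the square of an odd element vanishes in $\PP\cyc$, and that rotating a word of odd degree produces no sign.

Put $\{\bar x,x\}=1=-\{x,\bar x\}$, and let all other pairs of arrows have bracket $0$. A cyclic word $f$ defines a derivation $D_f$ of $\PP$ of degree $|f|+1$, vanishing on idempotents. For an arrow $z$, barred or not,
\[
D_f z=\sum w\,\{y,z\},
\]
summed over all ways of rotating $f$ into the form $wy$ with $y$ an arrow. In this sum an occurrence of $t^{-1}$ is treated as $-t^{-1}\,t\,t^{-1}$, with $y$ the middle letter. The \emph{SFT bracket} on $\PP\cyc$ is $\{f,g\}=D_fg$. It is a graded Lie bracket for the shifted degree $|f|+1$. It is the bracket of \cite[\S2.7]{Ng2}, and is the Schouten bracket on double polyvector fields of \cite{VdB}. The derivation $D_f$ descends to $\{f,\cdot\}$ on the Poisson algebra $\PP\comm$.

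We use two kinds of changes of variables.
\begin{itemize}
\item Exponentials $e^{D_g}$, where $g\in\F^1\PP\cyc$ has degree $-1$, and infinite products of these, whenever they converge.
\item \emph{Point transformations}. An isomorphism $\A\to\A'$ fixing the idempotents acts on polyvector fields, and so extends to $\PP\to\PP'$. The extension is characterized by preserving $\sum_x\bar x\,dx$ modulo commutators, with $d$ treated as even.
\end{itemize}
A composition of such maps is a \emph{canonical transformation}. It preserves $\F^1$ and the brackets on both $\PP\cyc$ and $\PP\comm$.

To each half-edge $u$ we attach a loop $\mu_u$ of degree $-1$:
\[
\mu_{\operatorname{head}(x)}=\bar xx,\qquad \mu_{\operatorname{tail}(x)}=-x\bar x .
\]
Thus $E_i$ is the sum of the $\mu_u$ at the vertex $i$. If a letter $y$ starts at $a$ and ends at $b$, then by inspection
\begin{equation}\label{eq:slide}
\mu_a\,y=-y\,\mu_b .
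\end{equation}
If moreover $y$ is $\pm$ an arrow, barred or not, and $y^*$ is its dual with sign chosen so that $\{y,y^*\}=1$, then
\begin{equation}\label{eq:mu}
\mu_a=yy^*,\qquad \mu_b=-y^*y .
\end{equation}

\subsection{The quiver of a link}

The base points cut $\Lambda$ into \emph{arcs}. Cobordisms introduce relations among the base point variables, so we allow the following generality from the start. A \emph{sector} of an ordered quiver is a pair $u<v$ of consecutive half-edges at a vertex.

\begin{definition}
A \emph{coefficient graph} for $\Lambda$ consists of an ordered quiver $\Gamma$ with all arrows invertible, an injective assignment of a sector to each arc, and a sign for each base point. We require that if an arc with sector $(u,v)$ is followed by an arc with sector $(u',v')$, then $v$ and $u'$ are the two ends of an arrow $t$. The \emph{label} of the base point between these arcs is whichever of $t,t^{-1}$ starts at $v$, multiplied by the given sign.
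\end{definition}

Geometrically, $\Gamma$ thickens to an oriented surface that has $\Lambda$ as part of its boundary. The \emph{standard} graph has a vertex for each arc and an arrow $t_i$ for each base point, running from the preceding arc to the following one. At each vertex the head precedes the tail, and all signs are $+$. The standard graph is understood unless we say otherwise.

For each Reeb chord $a_j$, with upper endpoint $a_j^+$ and lower endpoint $a_j^-$, add to $\Gamma$ a noninvertible arrow $q_j$ with tail $a_j^+$ and head $a_j^-$. These half-edges are inserted in the sectors of their arcs, in the order in which they occur along $\Lambda$. This gives an ordered quiver $Q$, and hence algebras $\A$ and $\PP$. We write $p_j=\bar q_j$ and $\tau=\bar t$. Chords and base points are graded by the Maslov potential as in \cite[\S2.4]{Ng2}, and we require each label to have the degree of its base point.

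For the standard graph, $\A\comm$ is Ng's algebra. Merging all the vertices and concatenating their orders gives another coefficient graph, for which $\A$ is the free algebra of \cite[\S2.1]{Ng2}.

\subsection{The Hamiltonian and the string coproduct}

We work in the $xy$ projection. A \emph{disk} is an orientation-preserving immersed polygon with boundary on the diagram and convex corners, up to reparametrization. A disk has no nontrivial automorphism, since such an automorphism would have an interior fixed point at which the map is branched.

A quadrant $c$ at $a_j$ carries the letter $p_j$ or $q_j$, according to whether its oriented boundary jumps up or down the chord. Let $\epsilon_-(c),\epsilon_+(c)\in\{\pm1\}$ record whether the incoming and outgoing sides of $c$ agree with the orientation of $\Lambda$. Write $[c]$ for the letter of $c$ multiplied by its orientation sign from \cite[\S2.6]{Ng2}; this sign depends only on the local oriented picture. The conventions of \cite{Ng2} give
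\begin{equation}\label{eq:parity}
(-1)^{|[c]|}=\epsilon_-(c)\epsilon_+(c)
\end{equation}
and, for adjacent quadrants $c,c'$,
\begin{equation}\label{eq:adjacent}
\{[c],[c']\}=
\begin{cases}
\kappa & \text{if $c$ is to the left of the strand between them,}\\
-\kappa & \text{if $c$ is to the right of it.}
\end{cases}
\end{equation}
Here $\kappa$ is a universal sign whose value will play no role. Applying \eqref{eq:adjacent} twice, we get for the opposite quadrant
\begin{equation}\label{eq:opposite}
[c^{\mathrm{op}}]=-(-1)^{|[c]|}[c].
\end{equation}

To read the word $\tilde w(\Delta)\in\PP\cyc$ of a disk $\Delta$, start at a smooth boundary point, and write $+1$ or $-1$ according to whether $\partial\Delta$ agrees with the orientation of $\Lambda$ there. Then go around the boundary. Record $[c]$ at each corner $c$, and at each base point record its label or the inverse of its label, according to direction. The starting point is immaterial by \eqref{eq:parity}. The \emph{Hamiltonian} is $h=\sum_\Delta\tilde w(\Delta)$, and $h_k$ is the part with $k$ letters $p_j$.

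A \emph{closed string} is a generic loop on $\Lambda$ that may jump along Reeb chords and turns left at each jump. It determines a closed path $w$ in the same way. Its \emph{string coproduct} is
\[
\delta w=\sum(-1)^{|w'|}\epsilon\; w'\mu_v\,w''.
\]
The sum is over the times at which the string passes through a chord endpoint $v$ without jumping. At such a time, $w=w'w''$ is the resulting factorization, and $\epsilon=\pm1$ is the direction of travel.

\begin{proposition}[{\cite[\S\S2.6--2.10]{Ng2}, after \cite{Ng1}}]\label{prop:ng}
The Hamiltonian is an element of $\F^1\PP\cyc$ of degree $-2$. The area of a disk is the total height of its $p$ corners minus the total height of its $q$ corners. The derivation $D_{h_1}$ of $\A$ is the Chekanov--Eliashberg differential, and
\[
\tfrac12\{h,h\}=\delta h .
\]
\end{proposition}

Ng states these facts for cyclic words without idempotents and with independent variables $t_i$. All the words that occur are closed paths, so they hold for the standard graph. Substituting labels for the $t_i$ then gives them for any coefficient graph.

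\section{The noncommutative structure}\label{sec:structure}

\subsection{Definition of the structure}

For any ordered quiver, define the \emph{string term}
\[
\pi=\frac12\sum_{u<v}\mu_u\mu_v\in\PP\cyc,
\]
summed over pairs of half-edges at a common vertex. Put $\Omega=\frac16\sum_iE_i^3$. Recall that a homotopy double quasi-Poisson structure is an element $H\in\F^1\PP\cyc$ of degree $-2$ with $\{H,H\}=\Omega$. This notion does not involve the order of the half-edges.

\begin{theorem}\label{thm:structure}
For any pointed Legendrian link and any coefficient graph, $H=h+\pi$ is a homotopy double quasi-Poisson structure.
\end{theorem}

\subsection{Proof of the master equation}

For a half-edge $u$, put
\[
\omega_u=\sum_{v<u}\mu_v-\sum_{v>u}\mu_v .
\]
For a loop $w$ at the vertex of $u$, let $\iota_u(w)$ be the derivation that sends a letter $y$ to $(-1)^{|y||w|}yw$ if $y$ ends at $u$, to $-wy$ if $y$ starts at $u$, and to $0$ otherwise. Directly from the definition, the two letters of $\mu_u$ in a cyclic word $w\mu_u$ contribute $\iota_u(w)$ to $D_{w\mu_u}$. Since $\mu_u\mu_v=-\mu_v\mu_u$ in $\PP\cyc$, we get $D_\pi=\frac12\sum_u\iota_u(\omega_u)$. That is, for a letter $y$ from $a$ to $b$,
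\begin{equation}\label{eq:Dpi}
D_\pi y=\tfrac12\bigl((-1)^{|y|}y\,\omega_b-\omega_a\,y\bigr).
\end{equation}
In a closed path, say that a \emph{junction} from $a$ to $b$ occurs where a letter ending at $a$ is followed by a letter starting at $b$. By \eqref{eq:Dpi},
\begin{equation}\label{eq:junction}
\{\pi,w\}=\frac12\sum_{\text{junctions}}(-1)^{|w'|}\,w'(\omega_a-\omega_b)w''.
\end{equation}

The following lemma is a graded form of the fusion computation in \cite{VdB}.

\begin{lemma}\label{lem:pi}
For any ordered quiver, $\Omega$ is central in $\PP\cyc$ and $\{\pi,\pi\}=\Omega$.
\end{lemma}

\begin{proof}
We have $D_{E_i^3}=3\sum_u\iota_u(E_i^2)$, summed over the half-edges at $i$. At each junction of a closed path the two resulting insertions cancel. So $\Omega$ is central.

By \eqref{eq:Dpi}, $D_\pi\mu_u=-\frac12(\omega_u\mu_u+\mu_u\omega_u)$. Hence
\[
\{\pi,\pi\}=-\frac12\sum_u(D_\pi\mu_u)\,\omega_u=\frac12\sum_u\mu_u\omega_u^2 .
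\]
In $\PP\cyc$ we have $(\omega_u+\mu_u)^3-(\omega_u-\mu_u)^3=6\mu_u\omega_u^2+2\mu_u^3$. If $v$ is the successor of $u$, then $\omega_u+\mu_u=\omega_v-\mu_v$. So the sum of the left-hand side over the half-edges at $i$ telescopes to $E_i^3-(-E_i)^3=2E_i^3$. Finally $\sum_u\mu_u^3=0$, because $(\bar xx)^3=(x\bar x)^3$ in $\PP\cyc$. Thus $\sum_u\mu_u\omega_u^2=\frac13\sum_iE_i^3$.
\end{proof}

\begin{lemma}\label{lem:delta}
If $w$ is the word of a closed string, then $\{\pi,w\}=-\delta w$.
\end{lemma}

\begin{proof}
Between two consecutive letters the string travels within one arc, from a half-edge $a$ to a half-edge $b$. Here the two ends of the arc are identified with the half-edges bounding its sector. Suppose that it leaves $a$ in direction $\epsilon_a$ and reaches $b$ in direction $\epsilon_b$. For a point $z$ of the arc, the quantity $\sum_{v<z}\mu_v-\sum_{v>z}\mu_v$ jumps by $2\mu_v$ as $z$ crosses $v$, and $\omega_v$ is the average of its values on the two sides. Therefore
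\[
\tfrac12(\omega_b-\omega_a)=\tfrac12\epsilon_a\mu_a+\sum\epsilon\,\mu_v+\tfrac12\epsilon_b\mu_b,
\]
where the sum is over the chord endpoints passed on the way.

Substitute this into \eqref{eq:junction}. The middle terms give $-\delta w$. Group the remaining terms by letter. A letter $y$ from $a$ to $b$, with incoming and outgoing directions $\epsilon_-$ and $\epsilon_+$, is replaced up to sign by
\[
\tfrac12\bigl(\epsilon_-\mu_ay+(-1)^{|y|}\epsilon_+\,y\mu_b\bigr).
\]
Now $(-1)^{|y|}\epsilon_+=\epsilon_-$. This is \eqref{eq:parity} at a jump, and is trivial at a base point. So the expression vanishes by \eqref{eq:slide}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Proposition~\ref{prop:ng} and Lemmas~\ref{lem:pi} and~\ref{lem:delta},
\[
\{H,H\}=\{h,h\}+2\{\pi,h\}+\{\pi,\pi\}=2\delta h-2\delta h+\Omega .\qedhere
\]
\end{proof}

\subsection{The $L_\infty$ operations}

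Given a homotopy double quasi-Poisson structure $H$, define operations on $\A\comm$ and on $\A\cyc$ by
\begin{equation}\label{eq:ell}
\ell_k(x_1,\ldots,x_k)=(-1)^{|x_{k-1}|+|x_{k-3}|+\cdots}\;\Pi\{\cdots\{\{H,x_1\},x_2\},\ldots,x_k\}.
\end{equation}
The sign is the usual one that converts graded symmetric operations on the shifted space to the conventions of \cite[\S3.1]{Ng2}. We use the shifted convention for morphisms.

Let $\{f_k\}$ be an $L_\infty$ morphism between homotopy Poisson algebras. Let $S$ be an element of shifted degree $0$ with coefficients in a nilpotent graded commutative algebra, and put
\[
f(S)=\sum_{k\geq1}\frac1{k!}f_k(S,\ldots,S),\qquad df_S(y)=\sum_{k\geq0}\frac1{k!}f_{k+1}(S,\ldots,S,y).
\]

\begin{definition}\label{def:mult}
The morphism is \emph{multiplicative} if $df_S$ is a unital algebra map for every such $S$. In components, $f_1(1)=1$ and
\[
f_{k+1}(x_1,\ldots,x_k,yz)=\sum_{I\sqcup J=\{1,\ldots,k\}}\pm f_{|I|+1}(x_I,y)\,f_{|J|+1}(x_J,z).
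\]
\end{definition}

For $f_1$ and $f_2$ this is the Leibniz rule of \cite[\S5.1]{Ng2}, where the rule for higher $f_k$ is not written out. The cross terms with $I,J\neq\emptyset$ are forced: they already appear in $f_3$ when one composes two morphisms with $f_2\neq0$. By the chain rule, multiplicative morphisms are closed under composition. This is the condition satisfied by pullbacks along Voronov's thick morphisms \cite{Vor2}.

\begin{proposition}\label{prop:derived}
The operations \eqref{eq:ell} make $\A\comm$ a homotopy Poisson algebra and $\A\cyc$ an $L_\infty$ algebra. A canonical transformation $\phi$ with $\phi(H)=H'$ induces $L_\infty$ isomorphisms with $f_1=\Pi\phi$ in both cases. The one on $\A\comm$ is multiplicative.
\end{proposition}

\begin{proof}
Let $\mathfrak g$ be $\PP\comm$ or $\PP\cyc$, with shifted degrees. Then $\mathfrak g=\mathfrak a\oplus\mathfrak b$, where $\mathfrak a$ is the abelian subalgebra $\A\comm$ or $\A\cyc$, and $\mathfrak b=\F^1$ is a subalgebra. By the Poincar\'e--Birkhoff--Witt theorem, the module $M=U\mathfrak g/(U\mathfrak g\cdot\mathfrak b)$ is isomorphic as a coalgebra to $\operatorname{Sym}\mathfrak a$. Elements of $\mathfrak g$ act on $M$ by coderivations, and $y\cdot1=\Pi y$.

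Commuting $H$ past $x_1,\ldots,x_k\in\mathfrak a$ shows that the component of $H\cdot x_1\cdots x_k$ in $\mathfrak a$ is $\Pi\{\cdots\{H,x_1\},\ldots,x_k\}$. Also $H\cdot 1=0$. The square of $H$ acts as $\frac12\Omega$, which is central and lies in $\mathfrak b$, and so acts as zero. This proves the $L_\infty$ relations. The Leibniz rule on $\A\comm$ is inherited from the bracket.

The map $\phi$ is a Lie isomorphism preserving $\mathfrak b$. It therefore induces a coalgebra isomorphism $M\to M'$ intertwining $H$ and $H'$. This is an $L_\infty$ isomorphism $f$ with $f_1=\Pi\phi$.

By the definition of a coalgebra morphism, $e^S\mapsto e^{f(S)}$ and $ye^S\mapsto df_S(y)\,e^{f(S)}$. On the other hand, in $M'$,
\[
ye^S\mapsto\phi(y)\cdot e^{f(S)}=e^{f(S)}\cdot\Pi\bigl(e^{-\ad f(S)}\phi(y)\bigr).
\]
Hence $df_S=\Pi\circ e^{-\ad f(S)}\circ\phi$. In the commutative case this is a composition of unital algebra maps.
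\end{proof}

For an arrow $x$, let $n_u(x)$ be $1$ if $u=\operatorname{head}(x)$, $-1$ if $u=\operatorname{tail}(x)$, and $0$ otherwise. Extend $n_u$ additively to monomials in $\A\comm$, and put
\begin{equation}\label{eq:pairing}
\langle x,y\rangle=\frac12\sum_{u<v}\bigl(n_v(x)n_u(y)-n_u(x)n_v(y)\bigr).
\end{equation}

\begin{proposition}\label{prop:compare}
Let $H=h+\pi$. For $k\neq2$, the operation $\ell_k$ is given by \eqref{eq:ell} with $h_k$ in place of $H$. For monomials $x,y\in\A\comm$,
\begin{equation}\label{eq:ell2}
\ell_2(x,y)=(-1)^{|x|}\{\{h_2,x\},y\}+\langle x,y\rangle\,xy .
\end{equation}
For the standard graph, the operations on $\A\comm$ are those of \cite[\S3.2]{Ng2}, and on $\A\cyc$ we have $\ell_2(x,y)=(-1)^{|x|}\{\{h_2,x\}-\delta x,y\}$.
\end{proposition}

\begin{proof}
Only the words of $H$ with exactly $k$ barred letters contribute to $\ell_k$. In $\PP\comm$ we have $\{\mu_u,x\}=n_u(x)x$. Consequently $\{\mu_u\mu_v,x\}=(n_v(x)\mu_u-n_u(x)\mu_v)x$ and $\{\mu_ux,y\}=(-1)^{|x|}n_u(y)xy$, which gives \eqref{eq:ell2}.

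For the standard graph and distinct arrows $x,y$, the nonzero terms of \eqref{eq:pairing} correspond to segments of $\Lambda$ that join an endpoint of $x$ to an endpoint of $y$ and have no base point in their interior. The contributions to $2\langle x,y\rangle$ are as follows:
\begin{itemize}
\item $-\sigma\sigma'$ to $2\langle q_j,q_{j'}\rangle$, for a segment from $a_j^\sigma$ to $a_{j'}^{\sigma'}$;
\item $-\sigma$ to $2\langle q_j,t_i\rangle$, for a segment in either direction between $a_j^\sigma$ and the $i$th base point;
\item $1$ to $2\langle t_i,t_{i'}\rangle$, for a segment from the $i$th base point to the $i'$th.
\end{itemize}
Together with antisymmetry, this is the formula for the string part of $\ell_2$ in \cite[\S3.3]{Ng2}. Both versions of $\ell_2$ satisfy the Leibniz rule, so they agree. The last assertion is Lemma~\ref{lem:delta}.
\end{proof}

\begin{remark}\label{rmk:surface}
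Thicken $Q$ to a surface $\Sigma$. At each vertex, mark a boundary point between the last half-edge and the first, and call the set of these points $B$. Monomials give classes in $H_1(\Sigma,B)$. Push the endpoints of one class along $\partial\Sigma$ in each of the two directions, and average the two intersection numbers with another class. Each pair $u<v$ produces a crossing for exactly one of the two pushes, so for a suitable orientation of $\Sigma$ the result is \eqref{eq:pairing}. We call this the \emph{intersection pairing}. On $H_1(\Sigma)$ it is the usual intersection form.
\end{remark}

\section{Invariance}\label{sec:invariance}

\subsection{Statement of invariance}

\begin{definition}
Let $H$ be a homotopy double quasi-Poisson structure. Add two parallel arrows $q_1,q_2$ to the quiver, with $|q_1|=|q_2|+1$. A \emph{stabilization} of $H$ is a homotopy double quasi-Poisson structure on the new quiver of the form
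\[
H\pm q_2p_1+R,
\]
where every word of $R$ lies in $\F^2$, contains one of $q_1,q_2$, and contains one of $p_1,p_2$.
\end{definition}

\begin{theorem}\label{thm:invariance}
Suppose that $\Lambda^+$ and $\Lambda^-$ are related by a Legendrian isotopy, along which the base points, Maslov potential and coefficient graph are carried. Then $H^+$ and $H^-$ are related by a finite sequence of canonical transformations, stabilizations and destabilizations.
\end{theorem}

\begin{corollary}\label{cor:invariance}
In this situation there are multiplicative $L_\infty$ quasi-isomorphisms in both directions between $\A\comm(\Lambda^+)$ and $\A\comm(\Lambda^-)$, and $L_\infty$ quasi-isomorphisms in both directions between $\A\cyc(\Lambda^+)$ and $\A\cyc(\Lambda^-)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:derived}, it suffices to treat a stabilization. We claim that the inclusion of the old algebra and the projection $q_1,q_2\mapsto0$ both commute with every $\ell_k$. Each word of $\pm q_2p_1+R$ contains $p_1$ or $p_2$. Brackets with old elements cannot remove this letter, so $\Pi$ kills the result. This handles the inclusion. Each such word also contains $q_1$ or $q_2$, which no bracket in \eqref{eq:ell} removes. This handles the projection. Both maps are thus strict morphisms, and on $\A\comm$ they are algebra maps.

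The differential is the old one together with $\ell_1q_1=\pm q_2$. Let $K$ be the odd derivation with $K(\pm q_2)=q_1$ that vanishes on the other letters. Then $\ell_1K+K\ell_1$ multiplies a word by its number of new letters. In characteristic $0$, both maps are therefore quasi-isomorphisms.
\end{proof}

A generic isotopy decomposes into planar isotopies, which change nothing, together with base point moves and Reidemeister III and II moves. We may assume that the Reidemeister moves take place away from the base points. We treat the three moves in turn, using two observations.

First, call a set of consecutive half-edges a \emph{block}. Given disjoint blocks, $\pi$ is the sum of the \emph{internal} terms $\frac12\mu_u\mu_v$, with $u<v$ in the same block, and a remainder. The remainder depends on each block only through the sum of its $\mu$'s.

Second, let $U$ be a rectangle in which the diagram consists of graphs running from the left side to the right side. A \emph{piece} of a disk $\Delta$ is a component of $\Delta^{-1}(U)$. The preimage of each vertical segment of $U$ is a union of intervals, each mapped injectively. As the segment moves, these intervals never merge or split, since all corners are convex. So each piece is embedded, as the region between two graphs. Each of these graphs either follows the diagram, turning only at convex corners, or is a horizontal side of $U$. Suppose that we change the diagram inside $U$, and replace each piece by one that meets $\partial U$ in the same arc. Then we get a disk for the new diagram. We always read the word of a disk not contained in $U$ starting from a point outside $U$.

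\subsection{Invariance under base point move}

Suppose that a chord endpoint $u$ lies just before a base point in $\Lambda^+$, and just after it in $\Lambda^-$. Replacing an arrow $t$ by $\pm t^{\pm1}$ is a point transformation that leaves every $\mu$ unchanged, so we may assume that the label of the base point is $t$. Let $y\in\{q_j,p_j\}$ be the letter that starts at $u$. Define $\phi:\PP^+\to\PP^-$ by
\[
\phi(y)=ty,\qquad\phi(y^*)=y^*t^{-1},\qquad\phi(\tau)=\tau+yy^*t^{-1},
\]
fixing the other letters. For either choice of $y$, substitution shows that $\phi$ preserves $p_j\,dq_j+\tau\,dt$. So it is a point transformation.

\begin{proposition}\label{prop:basepoint}
We have $\phi(H^+)=H^-$.
\end{proposition}

\begin{proof}
The two diagrams have the same disks. A boundary that reaches a corner $y$ from behind changes its word by $y\mapsto ty$, and one that reaches it from ahead changes by $t^{-1}y\mapsto y$. The same holds in reverse for $y^*$. So $\phi(h^+)=h^-$.

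Use the blocks $\{u,\operatorname{tail}(t)\}$ and $\{\operatorname{head}(t)\}$ for $\Lambda^+$, and $\{\operatorname{tail}(t)\}$ and $\{\operatorname{head}(t),u\}$ for $\Lambda^-$. By \eqref{eq:mu}, $\mu_u=yy^*$. The block sums correspond, since
\[
\phi(\mu_u-t\tau)=-t\tau,\qquad\phi(\tau t)=\tau t+\mu_u ,
\]
and every other $\mu$ is fixed. For the internal term we find
\[
\phi(-\mu_u\,t\tau)=-t\mu_u\tau-t\mu_u^2t^{-1}=\tau t\,\mu_u
\]
in $\PP\cyc$. Hence $\phi(\pi^+)=\pi^-$.
\end{proof}

\subsection{Invariance under Reidemeister III move}

We may assume that the three strands are straight in $U$. Let $s_1,s_2,s_3$ be the signed letters $[c]$ at the corners of the triangle of $\Lambda^+$, in counterclockwise order, and put $r_i=s_i^*$. Let $\epsilon_{12},\epsilon_{23},\epsilon_{31}$ be the orientation signs of its sides. The triangle contributes
\[
T=\epsilon_{31}s_1s_2s_3=\epsilon_{12}s_2s_3s_1=\epsilon_{23}s_3s_1s_2
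\]
to $h^+$. The $s_i$ are not all $p$'s, since the heights of the three strands are linearly ordered at the triple point. So $g=r_3r_2r_1$ lies in $\F^1$, and it has degree $-1$. The map $\phi=e^{D_g}$ is given by
\[
\phi(s_1)=s_1-r_3r_2,\qquad\phi(s_2)=s_2-r_1r_3,\qquad\phi(s_3)=s_3-r_2r_1,
\]
and fixes the other letters.

\begin{proposition}\label{prop:RIII}
We have $\phi(H^+)=H^-$.
\end{proposition}

\begin{proof}
The triangle of $\Lambda^-$ is that of $\Lambda^+$ rotated by a half turn. By \eqref{eq:opposite} its corners carry $\theta_is_i$, where $\theta_i=-(-1)^{|s_i|}$ and $\theta_1\theta_2\theta_3=-1$. Its sides have the opposite orientation signs. So it also contributes $T$.

Each piece is convex, so it is the intersection of $U$ with some half-planes bounded by the strands. The strands cut $\partial U$ into six intervals. Apart from $U$ and the triangle, a piece meets $\partial U$ in an arc made of one, two or three of them. For three intervals the piece is a half-plane, with no corner. For two it is a wedge whose corner is some $\pm r_i$, with the same sign in both diagrams. These pieces correspond under $\phi$.

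Consider the interval that faces the corner $s_1$ of the triangle of $\Lambda^+$. In $\Lambda^+$ two pieces meet $\partial U$ in this interval: the wedge with corner $s_1$, and that wedge with the triangle removed. By \eqref{eq:adjacent}, the second has corners $\kappa\epsilon_{23}r_3$ and $\kappa\epsilon_{23}r_2$. The total contribution is $s_1+r_3r_2$. In $\Lambda^-$ there is only the wedge, which contributes $s_1=\phi(s_1+r_3r_2)$. For the opposite interval the roles are reversed. Here $\Lambda^+$ contributes $\theta_1s_1$, and $\Lambda^-$ contributes
\[
\theta_1s_1+\theta_2\theta_3r_3r_2=\theta_1(s_1-r_3r_2)=\phi(\theta_1s_1).
\]
The other four intervals are the same up to cyclic symmetry. Thus $\phi(h^+-T)=h^--T$.

The two chord endpoints on each strand form a block, and the move reverses their order. By \eqref{eq:mu}, the block on the side $12$ carries $-r_1s_1$ and $s_2r_2$. Their sum is fixed by $\phi$, and likewise for the other sides. So $\pi^\pm=\pi_0\pm\frac12C$, where $\phi(\pi_0)=\pi_0$ and
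\[
C=-\epsilon_{12}\,r_1s_1s_2r_2-\epsilon_{23}\,r_2s_2s_3r_3-\epsilon_{31}\,r_3s_3s_1r_1 .
\]
The term of $D_gT$ that comes from $s_1$ is $-\epsilon_{31}r_3r_2s_2s_3$. Rotating $r_3$ to the end produces the sign $(-1)^{|r_3|}=-\epsilon_{23}\epsilon_{31}$, by \eqref{eq:parity}. The other two terms are similar, so $D_gT=-C$. Also $D_g^3T=-6\epsilon_{31}g^2=0$, since $g$ is odd. Therefore
\[
\phi(T+\tfrac12C)=e^{D_g}(1-\tfrac12D_g)T=T+\tfrac12D_gT=T-\tfrac12C .\qedhere
\]
\end{proof}

\subsection{Invariance under Reidemeister II move}

Suppose that in $U$ the diagram of $\Lambda^-$ consists of two horizontal strands, and that $\Lambda^+$ has two extra crossings there. These bound a bigon with corner $p_1$ on the left and corner $q_2$ on the right. We call $q_1,p_1,q_2,p_2$ the \emph{new} letters, and the letters of $\PP^-$ the \emph{old} ones. In $\PP^+$, let $\N$ be the closed ideal generated by the new letters and $\I$ the closed ideal generated by $q_1,p_2$. Put $\J=\I+\N^2$. We use the same symbols for the images in $(\PP^+)\cyc$.

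We control convergence with a weight. Let $z_j$ be the limit of the height of $a_j$ as the bigon shrinks to a tangency, so that $z_1=z_2$. Every disk of $\Lambda^+$ other than the bigon covers a region whose limiting area is positive. After rescaling, we may assume that all these areas are at least $1$. Define an additive weight on words by
\[
\wt(p_j)=1+z_j,\qquad\wt(q_j)=-z_j,\qquad\wt(\tau)=1,\qquad\wt(t^{\pm1})=0 .
\]
The bracket adds weights and subtracts $1$. The word $b$ of the bigon has weight $1$. By the area formula in Proposition~\ref{prop:ng}, every other word of $H^+$ has weight at least $2$. A word with $k$ barred letters has weight at most $k(1+\max z_j)$. So a series converges in $\PP^+$ if the weights of its terms tend to infinity. In particular, $e^{D_g}$ converges if $g\in\F^1$ has weight at least $2$.

Call the piece of $U$ between the strands to the left of $a_1$ the \emph{left horn}, and the one to the right of $a_2$ the \emph{right horn}. Let $x=\pm p_1$ and $y=\pm q_2$ be the signed letters at their corners. Let $\epsilon$ be the orientation sign of the leftward direction on the strand that is on top at the two sides of $U$. The corners of the bigon are opposite to those of the horns and have equal parity. Its lower side runs to the right along that same strand. So \eqref{eq:opposite} gives $b=-\epsilon\,yx$.

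Let $\mathcal D$ be the set of disks of $\Lambda^+$, other than the bigon, that have no corner $q_1$ or $p_2$. Modulo $\I$, the Hamiltonian $h^+$ equals
\[
S(x,y)=-\epsilon\,yx+W(x,y),\qquad W=\sum_{\Delta\in\mathcal D}\tilde w(\Delta).
\]
The next lemma says that $h^-$ is a critical value of $S$.

\begin{lemma}\label{lem:critical}
There are $X\in\F^1\PP^-$ and $Y\in\PP^-$, with the same degrees and endpoints as $x$ and $y$, and with weights at least $\wt(x)+1$ and $\wt(y)+1$, such that
\[
S(X+x,Y+y)\equiv h^-\pmod{\N^2}.
\]
\end{lemma}

\begin{proof}
Take a disk in $\mathcal D$ with a chosen left horn. Reading from the upper side of the horn, its word is $\epsilon\,ux$, where $u$ is the product of the remaining signed letters and labels. In the same way, a disk with a chosen right horn has word $\epsilon\,yv$. Let $Y_0(x,y)$ be the sum of all the $u$, and $X_0(x,y)$ the sum of all the $v$. Their weights are at least $\wt(y)+1$ and $\wt(x)+1$ respectively. So the equations
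\[
X=X_0(X,Y),\qquad Y=Y_0(X,Y)
\]
can be solved by iteration, starting from zero. Each $v$ contains a barred letter, so $X\in\F^1$. The terms of $S(X+x,Y+y)$ with exactly one new letter are
\[
\epsilon\,(Y_0(X,Y)-Y)\,x+\epsilon\,y\,(X_0(X,Y)-X)=0 .
\]
It remains to show that $S(X,Y)=h^-$.

A piece of a disk in $\mathcal D$ is all of $U$, the region above or below one strand, or a horn. A piece of a disk of $\Lambda^-$ is all of $U$, the region above or below one strand, or the \emph{neck} between the strands. Cut a disk $\Delta$ of $\Lambda^-$ along all its necks, replacing each by a left horn and a right horn. The result is a finite tree whose vertices are disks in $\mathcal D$ and whose edges match all the left horns with all the right horns. Conversely, any such tree glues up to a disk of $\Lambda^-$.

By construction, $X$ is the sum over trees with one unmatched right horn of the product of the signed letters and labels along the boundary. Likewise $Y$ is the corresponding sum for one unmatched left horn. Hence $W(X,Y)$ is a sum over trees with a marked vertex, and $\epsilon\,YX$ is a sum over trees with a marked edge. In both sums, each term is the product of the signed letters and labels of the glued disk $\Delta$, times the orientation sign at the starting point. That is, it equals $\tilde w(\Delta)$. Disks have no automorphisms, so the coefficient with which $\Delta$ is counted in $S(X,Y)$ is the number of vertices of its tree minus the number of edges. This is $1$.
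\end{proof}

Reorder the quiver of $\Lambda^+$ by moving the four new half-edges to the ends of the orders at their vertices, keeping their relative order. Let $\pi\st$ be the resulting string term, and put
\[
H\st=h^-+b+\pi\st .
\]

\begin{lemma}\label{lem:stab}
The element $H\st$ is a stabilization of $H^-$.
\end{lemma}

\begin{proof}
Each word of $\pi\st-\pi^-$ contains a new $\mu$, so $H\st$ has the required form. We check the master equation. Clearly $\{b,b\}=\{b,h^-\}=0$, and $\{\pi\st,\pi\st\}=\Omega$ by Lemma~\ref{lem:pi}. The right side of \eqref{eq:junction} involves only the half-edges between the two ends of each junction, including the ends. Hence $\{\pi\st,h^-\}=\{\pi^-,h^-\}=-\frac12\{h^-,h^-\}$. For the same reason, $\{\pi\st,b\}=\{\pi^+,b\}=-\delta b=0$.
\end{proof}

\begin{proposition}\label{prop:RII}
There is a canonical transformation $\phi$ of $\PP^+$ with $\phi(H^+)=H\st$.
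\end{proposition}

\begin{proof}
We construct $H^{(2)},H^{(3)},\ldots$, each the image of $H^+$ under a canonical transformation, such that
\begin{equation}\label{eq:induction}
H^{(m)}-H\st\text{ lies in }\J\text{ and has weight at least }m .
\end{equation}
Each $H^{(m)}$ will satisfy \eqref{eq:master}, because exponentials fix the central element $\Omega$.

To begin, let $g_1=-Xx^*-Yy^*$. Since $x^*=\pm q_1$ and $y^*=\pm p_2$, this lies in $\I\cap\F^1$. It has degree $-1$ and weight at least $2$. The derivation $D_{g_1}$ kills $q_1,p_2$, maps the old letters into $\I$, and sends $x\mapsto X$ and $y\mapsto Y$. So modulo $\I$, the map $e^{D_{g_1}}$ is the translation by $(X,Y)$. The new $\mu$'s lie in $\I$, so $H^+\equiv S+\pi^-$ modulo $\I$. By Lemma~\ref{lem:critical}, $H^{(2)}=e^{D_{g_1}}H^+$ is congruent to $H^-$ modulo $\J$, and so is $H\st$. Both equal $b$ plus terms of weight at least $2$. This gives \eqref{eq:induction} for $m=2$.

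Now assume \eqref{eq:induction}, and let $R$ be the part of $H^{(m)}-H\st$ with weight in $[m,m+1)$. We have
\[
\{H^{(m)}+H\st,H^{(m)}-H\st\}=\Omega-\Omega=0 .
\]
The part of this equation with weight less than $m+1$ says that $D_bR=0$. The derivation $D_b$ sends $q_1\mapsto\pm q_2$ and $p_2\mapsto\pm p_1$, and kills the other letters. Let $K$ be the odd derivation with $KD_bq_1=q_1$ and $KD_bp_2=p_2$ that kills $q_1,p_2$ and the old letters. It preserves weight and the number of barred letters, and $D_bK+KD_b$ multiplies a word by its number of new letters.

Write $R=\sum_nR_n$, where the words of $R_n$ have $n$ new letters. Then $nR_n=D_bKR_n$. Since $R\in\J$, we have $R_0=0$ and $R_1\in\I$. The latter gives $KR_1=0$, so $R_1=0$ too. Put
\[
g_m=\sum_{n\geq2}\frac1nKR_n\in\I\cap\N^2\cap\F^1,\qquad H^{(m+1)}=e^{D_{g_m}}H^{(m)} .
\]
Then $D_{g_m}b=-D_bg_m=-R$. As $D_{g_m}$ raises weight by at least $m-1\geq1$, the difference $H^{(m+1)}-H\st$ has weight at least $m+1$. Moreover, $D_{g_m}$ preserves $\I$ and $\N$, and maps the old letters into $\N^2$. So $H^{(m+1)}$ is still congruent to $H^-$ modulo $\J$. This completes the induction.

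The weights of the $g_m$ tend to infinity. Hence the product $\phi=\cdots e^{D_{g_2}}e^{D_{g_1}}$ converges, as does its inverse, and $\phi(H^+)=H\st$.
\end{proof}

Propositions~\ref{prop:basepoint}, \ref{prop:RIII} and~\ref{prop:RII}, with Lemma~\ref{lem:stab}, prove Theorem~\ref{thm:invariance}.

\begin{remark}\label{rmk:f1}
The first terms $f_1$ of these equivalences are the familiar maps, as listed in \cite[\S5]{Ng2}. For the first two moves this is visible in the formulas. For the Reidemeister II move, the factors $e^{D_{g_m}}$ with $m\geq2$ act trivially modulo $\N$. So $\Pi\phi$, followed by the projection, sends $q_1\mapsto0$ and $y\mapsto\Pi Y$ and fixes the other arrows. This is Chekanov's map. In the opposite direction, $f_1$ is a right inverse of Chekanov's map.
\end{remark}

\section{Lagrangian cobordisms}\label{sec:cobordism}

\subsection{A counterexample}

\begin{proposition}\label{prop:counter}
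Let $\Lambda^+$ be the standard right-handed trefoil and $\Lambda^-$ the standard unknot, each with one base point. There is no $L_\infty$ morphism $\A\comm(\Lambda^+)\to\A\comm(\Lambda^-)$ whose first term is a unital algebra map.
\end{proposition}

\begin{proof}
For $\Lambda^+$, use the resolution of the usual plat front. It has three positive crossings $a_1,a_2,a_3$ of degree $0$ between its two middle strands, which we orient to the right. Place the base point away from this braid. The regions to the left of $a_1$ and to the right of $a_3$ are unbounded. So the only disks with a corner $p_1$, $p_2$ or $p_3$ are the two bigons of the braid. By \eqref{eq:opposite}, they contribute $-p_1p_2-p_2p_3$ to $h$. In particular $q_1,q_2,q_3$ are cycles.

The knot passes through $a_1^+,a_2^-,a_3^+$ on one trip through the braid, and through $a_1^-,a_2^+,a_3^-$ on the other. Whichever trip comes first, \eqref{eq:pairing} and \eqref{eq:ell2} give
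\[
\ell_2(q_1,q_2)=1+q_1q_2,\qquad\ell_2(q_2,q_3)=1+q_2q_3,\qquad\ell_2(q_1,q_3)=-q_1q_3 .
\]

For $\Lambda^-$ we have $\A\comm=\kk[t^{\pm1},q]$ with $\partial q=\pm(1+t^{\pm1})$. Its homology is $\kk$, with zero bracket. A morphism as in the statement would induce a unital algebra map on homology that preserves brackets. The images $c_i\in\kk$ of the $q_i$ would then satisfy $c_1c_2=c_2c_3=-1$ and $c_1c_3=0$, which is impossible.
\end{proof}

There is a genus one exact Lagrangian cobordism from this unknot to this trefoil \cite{Cha,EHK}, so Theorem~\ref{intro:counter} follows. Ng showed that the obstruction used here, the Poisson algebra on homology, does not depend on the diagrams; this is also contained in Corollary~\ref{cor:invariance}.

\subsection{Saddle cobordisms}

A cobordism is \emph{decomposable} if, read from top to bottom, it is a sequence of Legendrian isotopies, resolutions of contractible crossings (saddles), and removals of split standard unknots (minima) \cite{EHK}. In the oriented case, the resolved crossings are positive.

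We put each saddle in the ``mini-dipped'' position of \cite[Appendix~A.1]{CN}. Near a sufficiently short contractible chord, the height difference of the two strands has a small positive maximum and becomes negative on either side. So we can perform a Reidemeister II move on each side, away from the saddle, and undo these moves afterwards. We may therefore assume that in a rectangle $U$, the link $\Lambda^+$ is a $2$-braid oriented to the right, with three positive crossings $a_1,a_2,a_3$, and that $\Lambda^-$ is obtained by resolving $a_2$. By \eqref{eq:adjacent}, after changing the signs of some pairs $(q_j,p_j)$, the signed letter at $a_j$ is $q_j$ in the top quadrant, $-q_j$ in the bottom quadrant, and $-\kappa p_j$ in the two side quadrants.

Given a coefficient graph $\Gamma^+$ for $\Lambda^+$, let $\Gamma^-$ be obtained by adding $s=q_2$ as an invertible arrow, with its half-edges where they are in $Q^+$. On the resolved strands, place two new base points, labeled $s$ on the upper strand and $-s^{-1}$ on the lower. The arcs of $\Lambda^-$ inherit the Maslov potential, and this gives the new base points the degrees of their labels. Then $\Gamma^-$ is a coefficient graph for $\Lambda^-$, and its thickening is that of $\Gamma^+$ with a band attached. The ordered quiver $Q^-$ is $Q^+$ with $s$ inverted. So $\PP^+$ maps to $\PP^-$, and $\pi^+=\pi^-=:\pi$.

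Let $g=-s^{-1}(p_1+p_3)$. The automorphism $\phi=e^{D_g}$ of $\PP^-$ is given by
\[
\phi(q_1)=q_1-s^{-1},\qquad\phi(q_3)=q_3-s^{-1},\qquad\phi(p_2)=p_2-s^{-1}(p_1+p_3)s^{-1},
\]
and fixes the other letters. Its restriction to $\A^+$ is the saddle map of \cite{EHK}, in the form with coefficients and signs given in \cite{Pan,CN}.

\begin{proposition}\label{prop:saddle}
We have $\phi(H^+)=H^-$. Consequently the saddle map $\A\comm(\Lambda^+)\to\A\comm(\Lambda^-)$, taken with the graphs $\Gamma^+$ and $\Gamma^-$, commutes with every $\ell_k$.
\end{proposition}

\begin{proof}
Consider the pieces that contain the top side of $U$ but not the bottom side. Sort them by the strands on which their lower boundary enters and leaves $U$. Their words sum to the entries of the matrices
\[
G(q_1)G(s)G(q_3)\ \text{ for }\Lambda^+,\qquad G(q_1)\diag(s,-s^{-1})\,G(q_3)\ \text{ for }\Lambda^-,
\]
where $G(q)=\left(\begin{smallmatrix}q&1\\1&0\end{smallmatrix}\right)$. The map $\phi$ takes the first matrix to the second, since
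\[
G(q_1-s^{-1})G(s)G(q_3-s^{-1})=\begin{pmatrix}q_1sq_3-s^{-1}&q_1s\\ sq_3&s\end{pmatrix}=G(q_1)\diag(s,-s^{-1})\,G(q_3).
\]
The pieces that contain the bottom side but not the top give the inverse matrices, because $G(q)^{-1}=\left(\begin{smallmatrix}0&1\\1&-q\end{smallmatrix}\right)$. The other pieces are $U$ itself, the two horns with corners $p_1$ and $p_3$, and the bigons. The first three correspond under $\phi$. The bigons contribute $-p_1p_2-p_2p_3$ to $h^+$ and $\beta=p_1s^{-1}p_3s^{-1}$ to $h^-$. Since squares of odd elements vanish in $\PP\cyc$,
\begin{equation}\label{eq:bigons}
\phi(-p_1p_2-p_2p_3)=-p_1p_2-p_2p_3+2\beta .
\end{equation}

The three chord endpoints on each strand of $\Lambda^+$ form a block. On each block, $\phi$ changes the three $\mu$'s by
\[
(\mu_1,\mu_2,\mu_3)\mapsto(\mu_1+\xi,\ \mu_2-\xi-\eta,\ \mu_3+\eta),
\]
where
\[
\begin{array}{ccc|cc}
\mu_1&\mu_2&\mu_3&\xi&\eta\\\hline
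-q_1p_1&p_2s&-q_3p_3&s^{-1}p_1&s^{-1}p_3\\
p_1q_1&-sp_2&p_3q_3&-p_1s^{-1}&-p_3s^{-1}
\end{array}
\]
The block sums are unchanged, and the internal terms of each block change by
\[
\tfrac12(-\mu_1\xi+\xi\mu_2+\mu_2\eta-\eta\mu_3-\xi\eta).
\]
The terms $\mu_1\xi$ from the two blocks cancel, and so do the terms $\eta\mu_3$. In both blocks, $\xi\mu_2=p_1p_2$, $\mu_2\eta=p_2p_3$ and $\xi\eta=\beta$. So $\phi(\pi)=\pi+p_1p_2+p_2p_3-\beta$. Adding \eqref{eq:bigons} gives $\pi+\beta$, and hence $\phi(H^+)=H^-$.

Both $\phi$ and the map $\PP^+\to\PP^-$ preserve brackets and commute with $\Pi$. The last assertion therefore follows from \eqref{eq:ell}.
\end{proof}

\subsection{Decomposable cobordisms}

Let $L$ be an oriented decomposable cobordism from $\Lambda^-$ to $\Lambda^+$. Start with the standard graph on $\Lambda^+$ and follow $L$ downward, enlarging the graph at each saddle. When we reach a minimum, we keep the unknot instead of removing it. We move it far from the rest of the diagram, as a figure eight with all its base points on one lobe, and leave it there. We end with a link
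\[
\Lambda'=\Lambda^-\sqcup O_1\sqcup\dots\sqcup O_r
\]
and a coefficient graph $\Gamma$ whose thickening is $L$ with $r$ disks removed. The vertices of $\Gamma$ correspond to the set $B$ of base points of $\Lambda^+$.

Let $o_i$ be the arrow for the chord of $O_i$, and let $w_i$ be the product of the labels around $O_i$. The only disks with boundary on $O_i$ are its two lobes. By \eqref{eq:opposite} they have the same sign, so $\partial o_i=\pm(1+w_i^{\pm1})$. Define
\[
\A\comm(\Lambda^-;L)=\A\comm(\Lambda')/(o_i,\ 1+w_i:1\leq i\leq r).
\]
The arrows of $\Gamma$ are a basis for $H_1(\Gamma,B)$, and the $w_i$ are, up to sign, the boundaries of the removed disks. These classes are part of a basis, because $H_2(L,B)=0$ and $H_1(L,B)$ is free. So after a choice of signs, $\A\comm(\Lambda^-;L)$ is the graded polynomial algebra on the Reeb chords of $\Lambda^-$ over $\kk[H_1(L,B)]$. It is the commutative DGA of $\Lambda^-$ with these coefficients. We grade the coefficients by the degrees of the arrows, so no assumption on the Maslov number is needed.

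The \emph{combinatorial cobordism map} $\A\comm(\Lambda^+)\to\A\comm(\Lambda^-;L)$ is the composition of the isotopy maps of Remark~\ref{rmk:f1}, the saddle maps, and the quotient map. The last of these is the usual map for the minima, $o_i\mapsto0$ and $w_i\mapsto-1$.

\begin{theorem}\label{thm:cobordism}
The operations $\ell_k$ descend to $\A\comm(\Lambda^-;L)$. They are given by Proposition~\ref{prop:compare}, using the disks of $\Lambda^-$ and the intersection pairing of the surface obtained from $L$ by attaching a band for each Reeb chord of $\Lambda^-$. The combinatorial cobordism map is the first term of a multiplicative $L_\infty$ morphism
\[
\A\comm(\Lambda^+)\to\A\comm(\Lambda^-;L).
\]
\end{theorem}

\begin{proof}
Corollary~\ref{cor:invariance} and Proposition~\ref{prop:saddle} give a multiplicative morphism for each isotopy and each saddle. Composing them gives one from $\A\comm(\Lambda^+)$ to $\A\comm(\Lambda')$. It remains to show that the ideal $(o_i,1+w_i)$ is an ideal for every $\ell_k$, since the quotient map is then a strict morphism.

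We compute in $\PP\comm$. Let $u,v$ be the two half-edges of $o_i$, so that $\mu_u+\mu_v=0$. The string that runs once around $O_i$ passes $u$ and $v$ in the same direction. So Lemma~\ref{lem:delta} gives $\{\pi,w_i\}=-(\mu_u+\mu_v)w_i=0$. Also $\{h,w_i\}=0$, as $h$ contains no $\tau$. The half-edges $u,v$ are consecutive, so \eqref{eq:Dpi} gives $\{\pi,o_i\}=\pm\frac12(\mu_u+\mu_v)o_i=0$. Thus
\[
\{H,w_i\}=0,\qquad\{H,o_i\}=\pm(1+w_i^{\pm1}).
\]
It follows that $\ell_1$ preserves the ideal, and that for $k\geq2$ the operation $\ell_k$ vanishes whenever one argument is $o_i$ or $1+w_i$. The Leibniz rule now proves the claim. The description of the operations follows from Proposition~\ref{prop:compare} and Remark~\ref{rmk:surface}.
\end{proof}

\begin{remark}
For coefficients $\alpha,\alpha'\in H_1(L,B)$, the bracket is $\ell_2(\alpha,\alpha')=\langle\alpha,\alpha'\rangle\,\alpha\alpha'$. If $L$ has positive genus, this pairing is nonzero. Then no specialization of the coefficients to $\kk^\times$ respects $\ell_2$, which explains the failure in Proposition~\ref{prop:counter}.
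\end{remark}

\end{document}
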